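\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title[$A$-hypergeometric systems and falling factorials]{Nonresonant
$A$-hypergeometric systems \\ and falling factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber identified a nonresonant $A$-hypergeometric system with
the top cohomology of a twisted de Rham complex on a torus. They deduced that
such a system comes from geometry when it is homogeneous and its parameter is
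rational. We give a short, self-contained proof of these results. Replacing
monomials by falling factorials splits the de Rham complex into Koszul
complexes of linear polynomials, and the identification then amounts to the
fact that two ideals of a polynomial ring have no common zero. We need no
filtration, no induction over the faces of a cone, and no structure theory of
$\cD$-modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $A=\{a^{(1)},\dots,a^{(N)}\}$ be a set of generators of the group $\Z^n$
and let $\alpha\in\C^n$. We write $\N=\Z_{\geq0}$, $Ab=\sum_j b_ja^{(j)}$ for
$b\in\C^N$, and $\N A=\{Ab\mid b\in\N^N\}$. Let $\cD$ be the Weyl algebra over
$\C$ on $\lambda_1,\dots,\lambda_N$ and $\partial_1,\dots,\partial_N$. The
\emph{$A$-hypergeometric $\cD$-module} $\cM_\alpha$ is the quotient of $\cD$
by the left ideal generated by the operators
\[ \Box_l=\partial^{l_+}-\partial^{l_-}\quad(l\in\Z^N,\ Al=0),\qquad
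Z_i=\sum_{j=1}^N a^{(j)}_i\lambda_j\partial_j+\alpha_i\quad(1\leq i\leq n), \]
where $l_+$ and $l_-$ are the positive and negative parts of $l$.

Following Adolphson and Sperber \cite{AS2}, one says that a $\cD$-module
\emph{comes from geometry} if it has the form
$H^i_{\rm DR}(X/\C[\lambda])^\chi$, up to isomorphism. Here $X$ is a smooth
variety over $\C[\lambda]$ on which a finite group acts, the superscript
denotes the isotypic part for an irreducible representation $\chi$, and $\cD$
acts through the Gauss--Manin connection.

The link between $\cM_\alpha$ and geometry is provided by the Laurent polynomial
\begin{equation}
f=\sum_{j=1}^N\lambda_jx^{a^{(j)}}\in
R':=\C[\lambda][x_1^{\pm1},\dots,x_n^{\pm1}].
\end{equation}
For $I=\{i_1<\dots<i_k\}$ put
$\omega_I=\frac{dx_{i_1}}{x_{i_1}}\wedge\dots\wedge\frac{dx_{i_k}}{x_{i_k}}$.
These forms are an $R'$-basis of $\Omega^\bullet_{R'/\C[\lambda]}$, on which we
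take the differential
\begin{equation}
\nabla_\alpha(\xi\,\omega_I)=\sum_{i=1}^nD_i(\xi)\,\frac{dx_i}{x_i}\wedge\omega_I,
\end{equation}
where
\begin{equation}\label{Di}
D_i=x_i\frac{\partial}{\partial x_i}+\alpha_i
+\sum_{j=1}^Na^{(j)}_i\lambda_jx^{a^{(j)}}.
\end{equation}
Make $R'$ a $\cD$-module by letting $\partial_j$ act as
$\partial/\partial\lambda_j+x^{a^{(j)}}$. These operators and the $D_i$ are the
conjugates of the $\partial/\partial\lambda_j$ and the
$x_i\partial/\partial x_i$ by $x^\alpha e^f$. Hence the $D_i$ are commuting
$\cD$-linear maps, and $(\Omega^\bullet_{R'/\C[\lambda]},\nabla_\alpha)$ is a
complex of $\cD$-modules.

Each facet of the cone $C(A)\subseteq\R^n$ spanned by $A$ is cut out by a
unique primitive integral linear form $\ell$ that is nonnegative on $C(A)$. The
parameter $\alpha$ is \emph{nonresonant} if $\ell(\alpha)\notin\Z$ for all
these facet forms. The cone is allowed to contain lines.

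\begin{theorem}\label{T1}
For nonresonant $\alpha$, the $\cD$-modules $\cM_\alpha$ and
$H^n(\Omega^\bullet_{R'/\C[\lambda]},\nabla_\alpha)$ are isomorphic.
\end{theorem}

{\bf Remark.} The preprint version of \cite{AS2} has $-\alpha_i$ in $Z_i$ and
$+\alpha_i$ in $D_i$. One of these signs has to be changed: for $n=1$ and
$A=\{1\}$, the class of $dx/x$ is killed by $\lambda\partial+\alpha$. Since
$\alpha\mapsto-\alpha$ preserves nonresonance and rationality, the choice has
no effect on the conclusion that the system comes from geometry.

Now suppose that $a^{(j)}_n=1$ for all $j$. Then $f=x_ng$, with $g$ in the ring
$B=\C[\lambda][x_1^{\pm1},\dots,x_{n-1}^{\pm1}]$. Let $U={\rm Spec}\,B[1/g]$.
We equip $\Omega^\bullet_{U/\C[\lambda]}$ with the differential
\[ \widetilde\nabla_\alpha(\xi\,\omega_I)=\sum_{i=1}^{n-1}\widetilde D_i(\xi)\,
\frac{dx_i}{x_i}\wedge\omega_I,\qquad
\widetilde D_i=x_i\frac{\partial}{\partial x_i}+\alpha_i
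-\alpha_n\frac{x_i}{g}\frac{\partial g}{\partial x_i}, \]
and let $\partial_j$ act on coefficients as
$\partial/\partial\lambda_j-\alpha_ng^{-1}\,\partial g/\partial\lambda_j$. This
is again a complex of $\cD$-modules, the conjugating factor now being
$x_1^{\alpha_1}\cdots x_{n-1}^{\alpha_{n-1}}g^{-\alpha_n}$.

\begin{theorem}\label{T2}
If $f=x_ng$ as above and $\alpha$ is nonresonant, then in every degree $i$
\[ H^i(\Omega^\bullet_{R'/\C[\lambda]},\nabla_\alpha)\cong
H^{i-1}(\Omega^\bullet_{U/\C[\lambda]},\widetilde\nabla_\alpha) \]
as $\cD$-modules.
\end{theorem}

\begin{corollary}\label{C}
Under the same hypotheses,
$\cM_\alpha\cong H^{n-1}(\Omega^\bullet_{U/\C[\lambda]},\widetilde\nabla_\alpha)$.
This $\cD$-module comes from geometry whenever $\alpha\in\Q^n$.
\end{corollary}

These are the main results of \cite{AS2}. For homogeneous $A$, a form of
Theorem~\ref{T1} goes back to Gelfand, Kapranov and Zelevinsky
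\cite[Theorem~4.6]{GKZ}. For pointed cones, Schulze and Walther \cite{SW} found
the exact set of parameters for which it holds, using the Euler--Koszul theory
of \cite{MMW}. The proof in \cite{AS2} starts from a translate of $C(A)$ whose
lattice points all lie in $\N A$. It then treats the facets one at a time, each
by a filtration and a homotopy on the graded pieces. Dwork's contiguity theorem
\cite[Theorem~6.9.1]{D}, in the account of Beukers \cite[Section~2]{B}, rests
on a similar reduction. Fu \cite{F} has recently compared de Rham complexes of
this kind by means of logarithmic forms on a toric variety. We replace these
arguments by a change of basis and an evaluation at a point.

The ingredients have precedents. Falling factorials in the operators
$\lambda_j\partial_j$ are a standard tool \cite{SST}. For $V=\N A$, the ideals
$J_u$ of Section~2 are the distractions from which Saito \cite[Section~4]{S}
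computes his $b$-ideals, and for homogeneous $A$ that case of Lemma~\ref{L}
also follows from his analysis of their standard pairs. The observation that
the nonintegral coordinates of an exponent cannot all belong to one facet
occurs in \cite[Section~4]{B}, where it is applied to series solutions. The new
step is to write the whole de Rham complex in the falling factorial basis, so
that this observation alone gives the comparison. The isomorphism \eqref{M} is
Adolphson's \cite{A1,A2}. The map $\gamma$ of Section~3 and the covering of
Section~4 are those of \cite{AS2} (see also \cite{AS1}), although we find the
kernel of $\gamma$ by a factorization instead of an induction. All of these are
proved below.

\section{Proof of Theorem \ref{T1}}

Call a nonempty set $V\subseteq\Z^n$ \emph{stable} if $V+\N A\subseteq V$. The
$\C[\lambda]$-span $R_V$ of $\{x^v\mid v\in V\}$ is then preserved by $\cD$ and
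by the $D_i$, so $\Omega^\bullet_V=\bigoplus_IR_V\,\omega_I$ is a subcomplex of
$\cD$-modules of $\Omega^\bullet_{R'/\C[\lambda]}$.

The $\cD$-linear map $\phi:\cD\to R'$, $P\mapsto P\cdot1$, sends the basis
element $\lambda^b\partial^c$ to $\lambda^bx^{Ac}$. Its image is therefore
$R_{\N A}$, and its kernel is spanned by the elements
\[ \lambda^b(\partial^c-\partial^{c'})
=\lambda^b\partial^{\min(c,c')}\,\Box_{c-c'}\qquad(Ac=Ac'). \]
Thus $\ker\phi=\sum_l\cD\Box_l$. Moreover
$\phi(PZ_i)=P\cdot D_i(1)=D_i(\phi(P))$, so
\begin{equation}\label{M}
\cM_\alpha\cong R_{\N A}\Big/\sum_{i=1}^nD_i(R_{\N A})\cong
H^n(\Omega^\bullet_{\N A},\nabla_\alpha).
\end{equation}
It remains to prove the following statement for $V=\N A$. Another choice of $V$
will be used in Section~3.

\begin{proposition}\label{P}
For nonresonant $\alpha$ and stable $V$, the quotient complex
$\Omega^\bullet_{R'/\C[\lambda]}/\Omega^\bullet_V$ is exact. Hence the
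inclusion of $\Omega^\bullet_V$ induces $\cD$-module isomorphisms on
cohomology.
\end{proposition}

Exactness concerns only the underlying vector spaces, so we are free to change
basis over $\C$. The polynomial ring $S=\C[s_1,\dots,s_N]$ has a basis
consisting of the falling factorials
\[ [s]_b=\prod_{j=1}^Ns_j(s_j-1)\cdots(s_j-b_j+1)\qquad(b\in\N^N). \]
If $e_j$ denotes the $j$-th unit vector, they satisfy
\begin{equation}\label{ff}
s_j[s]_b=b_j[s]_b+[s]_{b+e_j}.
\end{equation}
Each monomial of $R'$ is uniquely of the form $\lambda^bx^{u+Ab}$ with
$b\in\N^N$ and $u\in\Z^n$. Sending it to $[s]_b$ in the $u$-th summand defines
a $\C$-linear isomorphism
\[ \Phi:R'\longrightarrow\bigoplus_{u\in\Z^n}S. \]
By \eqref{Di},
\[ D_i(\lambda^bx^{u+Ab})=(\alpha_i+u_i)\lambda^bx^{u+Ab}
+\sum_{j=1}^Na^{(j)}_i\bigl(b_j\lambda^bx^{u+Ab}
+\lambda^{b+e_j}x^{u+A(b+e_j)}\bigr). \]
Comparing with \eqref{ff}, we see that $\Phi$ turns $D_i$ into multiplication,
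on the $u$-th summand, by the linear polynomial
\[ h_{i,u}=\alpha_i+u_i+\sum_{j=1}^Na^{(j)}_is_j. \]
Furthermore $\Phi(R_V)=\bigoplus_uJ_u$, where
\[ J_u={\rm span}_\C\{[s]_b\mid u+Ab\in V\}. \]
By \eqref{ff} and the stability of $V$, this subspace is an ideal of $S$. The
quotient complex in Proposition~\ref{P} is thus the direct sum over $u$ of the
Koszul complexes of $h_{1,u},\dots,h_{n,u}$ on the rings $S/J_u$.

The Koszul complex of elements $h_i$ that generate the unit ideal is exact: if
$\sum_ip_ih_i=1$, contraction with $(p_1,\dots,p_n)$ is a null homotopy of the
identity. By the Nullstellensatz, Proposition~\ref{P} therefore follows from
the next lemma.

\begin{lemma}\label{L}
Let $\alpha$ be nonresonant, $V$ stable, and $u\in\Z^n$. Then no common zero
$z\in\C^N$ of $h_{1,u},\dots,h_{n,u}$ is a zero of $J_u$.
\end{lemma}

\begin{proof}
We are given $Az=-\alpha-u$, and must find $b\in\N^N$ with $[z]_b\neq0$ and
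$u+Ab\in V$. Put $t_j=1$ if $z_j\notin\Z$ and $t_j=0$ otherwise. Then
$[z]_b\neq0$ whenever $b$ is a positive integer multiple of
$t=(t_1,\dots,t_N)$.

For every facet form $\ell$ we have
\[ \sum_{j=1}^Nz_j\,\ell(a^{(j)})=-\ell(\alpha)-\ell(u)\notin\Z, \]
so some $j$ has both $t_j=1$ and $\ell(a^{(j)})>0$. Hence $\ell(At)>0$ for all
$\ell$, that is, $At$ is an interior point of $C(A)$. For small rational
$\varepsilon>0$, the rational point $At-\varepsilon\sum_ja^{(j)}$ then lies in
$C(A)$, so it is a nonnegative rational combination of the $a^{(j)}$. Clearing
denominators gives $kAt=Ac$, where $k$ and all the $c_j$ are positive integers.

Choose $v\in V$ and write $u=v+Aw$ with $w\in\Z^N$. For a large integer $r$ we
have $w+rc\in\N^N$, and so
\[ u+A(rkt)=v+A(w+rc)\in V. \]
Thus $b=rkt$ has the required properties.
\end{proof}

{\bf Remark.} In top degree, which is all that Theorem~\ref{T1} requires, the
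argument is especially plain. With $\mathfrak h_u=(h_{1,u},\dots,h_{n,u})$, the
map $\cM_\alpha\to H^n(\Omega^\bullet_{R'/\C[\lambda]},\nabla_\alpha)$ is the
direct sum of the maps $J_u/\mathfrak h_uJ_u\to S/\mathfrak h_u$. These are
bijective because $\mathfrak h_u$ and $J_u$ are comaximal.

\section{Proof of Theorem \ref{T2}}

Let $f=x_ng$. Choose $m\in\N$ with $m+{\rm Re}\,\alpha_n>0$ and put
$V=\{v\in\Z^n\mid v_n\geq m\}$. This set is stable and $R_V=x_n^mB[x_n]$. By
Proposition~\ref{P}, we may replace $\Omega^\bullet_{R'/\C[\lambda]}$ by
$\Omega^\bullet_V$ in Theorem~\ref{T2}. The variable $x_n$ is then eliminated
by the following result.

\begin{proposition}\label{G}
There is an exact sequence of $\cD$-modules
\[ 0\longrightarrow R_V\xrightarrow{\ D_n\ }R_V\xrightarrow{\ \gamma\ }B[1/g]
\longrightarrow0 \]
in which $\gamma D_i=\widetilde D_i\gamma$ for $i<n$.
\end{proposition}

To deduce the theorem, define a $\cD$-linear surjection
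$\pi:\Omega^\bullet_V\to\Omega^{\bullet-1}_{U/\C[\lambda]}$ by
\[ \pi\Bigl(\xi\,\omega_I\wedge\frac{dx_n}{x_n}\Bigr)=\gamma(\xi)\,\omega_I,
\qquad\pi(\xi\,\omega_I)=0\qquad(I\subseteq\{1,\dots,n-1\}). \]
The relations $\gamma D_i=\widetilde D_i\gamma$ and $\gamma D_n=0$ give
$\pi\nabla_\alpha=\widetilde\nabla_\alpha\pi$. Since $\ker\gamma=D_n(R_V)$,
every element of $\ker\pi$ can be written as $\eta+\nabla_\alpha\eta'$, where
$\eta,\eta'\in\Omega^\bullet_V$ do not involve $dx_n$. If such an element is
closed, then $\nabla_\alpha\eta=0$, and the injectivity of $D_n$ forces
$\eta=0$. So $\ker\pi$ is exact and $\pi$ induces the isomorphisms of
Theorem~\ref{T2}.

\begin{proof}[Proof of Proposition $\ref{G}$]
For $k\geq m$ put $c_k=(-1)^k\Gamma(\alpha_n+k)$. These numbers are nonzero and
satisfy $c_{k+1}=-(\alpha_n+k)c_k$. Let $\rho$ and $\rho'$ be the $B$-linear
automorphisms of $R_V$ that multiply $x_n^k$ by $c_k$ and by $(\alpha_n+k)c_k$,
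respectively. For $p\in B$ we have
$D_n(px_n^k)=(\alpha_n+k)px_n^k+gpx_n^{k+1}$, whence
\[ \rho\circ D_n=(1-gx_n)\circ\rho'. \]
Let ${\rm ev}$ be the substitution $x_n\mapsto1/g$. Since
$B[x_n]/(1-gx_n)=B[1/g]$, the sequence
\[ 0\longrightarrow R_V\xrightarrow{\ 1-gx_n\ }R_V\xrightarrow{\ {\rm ev}\ }
B[1/g]\longrightarrow0 \]
is exact. The sequence of the proposition is therefore exact for the $B$-linear
map $\gamma={\rm ev}\circ\rho$, which sends $px_n^k$ to $c_kp/g^k$.

Finally, let $\delta$ be one of the derivations $\partial/\partial\lambda_j$ or
$x_i\partial/\partial x_i$ with $i<n$. Then
\[ \gamma\circ\bigl(\delta+x_n\delta(g)\bigr)
=\bigl(\delta-\alpha_n\delta(g)/g\bigr)\circ\gamma, \]
because both sides send $px_n^k$ to
$c_k\delta(p)/g^k+c_{k+1}p\,\delta(g)/g^{k+1}$. The first choice of $\delta$
shows that $\gamma$ is $\cD$-linear, and the second that
$\gamma D_i=\widetilde D_i\gamma$.
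\end{proof}

\section{Proof of Corollary \ref{C}}

The isomorphism in the corollary is the composite of those in
Theorems~\ref{T1} and~\ref{T2}. Suppose now that $q\alpha\in\Z^n$ for a
positive integer $q$. Let $X\to U$ be obtained by adjoining $q$-th roots of $n$
units:
\[ y_i^q=x_i\quad(i<n),\qquad y_n^q=1/g. \]
Thus $X$ is the hypersurface $y_n^q\,g(y_1^q,\dots,y_{n-1}^q)=1$ in the
$n$-torus over $\C[\lambda]$. It is finite \'etale over $U$, hence smooth and
affine over $\C[\lambda]$, and the forms $\omega_I$ with $n\notin I$ are a basis
of $\Omega^\bullet_{X/\C[\lambda]}$. The derivations
$x_i\partial/\partial x_i$ $(i<n)$ and $\partial/\partial\lambda_j$ of $B[1/g]$
extend uniquely to $X$. Acting on coefficients in this basis, the former give
the relative differential $d$, and the latter induce the Gauss--Manin
connection on $H^\bullet_{\rm DR}(X/\C[\lambda])$ (see \cite{KO}).

The group $(\boldsymbol\mu_q)^n$ acts on $X$ by scaling the $y_i$. The
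monomials $y^e$ with $0\leq e_i<q$ form a basis of the coordinate ring of $X$
over $B[1/g]$, and they transform by distinct characters. If $\chi$ is the
character by which the unit $y^{q\alpha}$ transforms, it follows that
\[ (\Omega^\bullet_{X/\C[\lambda]})^\chi
=y^{q\alpha}\,\Omega^\bullet_{U/\C[\lambda]}. \]
For each of the above derivations $\delta$ and each $\xi\in B[1/g]$,
\[ \delta(y^{q\alpha}\xi)=y^{q\alpha}\biggl(\delta(\xi)
+\sum_{i=1}^{n-1}\alpha_i\frac{\delta(x_i)}{x_i}\,\xi
-\alpha_n\frac{\delta(g)}{g}\,\xi\biggr). \]
So multiplication by $y^{q\alpha}$ is an isomorphism of complexes of
$\cD$-modules from $(\Omega^\bullet_{U/\C[\lambda]},\widetilde\nabla_\alpha)$
onto $(\Omega^\bullet_{X/\C[\lambda]},d)^\chi$. Passing to the $\chi$-part is
an exact functor, and we conclude that
\[ \cM_\alpha\cong H^{n-1}_{\rm DR}(X/\C[\lambda])^\chi. \]
This completes the proof of Corollary~\ref{C}.

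{\bf Remark.} Localization is exact, so all the isomorphisms above remain valid
over $\C(\lambda)$. They are the input for the applications of Katz's theorems
on monodromy and $p$-curvature in \cite[Section~4]{AS2}, which we do not
repeat.

\end{document}
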